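\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.1in,vmargin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathbf A}
\newcommand{\f}{\mathbf f}
\newcommand{\n}{\mathbf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\Nv}{\mathbb N[v,v^{-1}]}
\newcommand{\Sv}{\mathbb Z[v+v^{-1}]}
\newcommand{\co}[2]{\langle #1:#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\title[Positivity for parabolic trace functions]{Canonical bases and positivity for parabolic trace functions on modified quantum groups}
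\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\dot\U$ be the modified quantum group of a symmetric Cartan datum. For each Levi subalgebra of finite type, we construct a canonical basis of the trace functions on $\dot\U$ relative to that subalgebra. These bases interpolate between the dual canonical basis and, in finite type, the irreducible characters. We prove that the basis attached to a Levi subalgebra expands in the basis attached to any smaller one with coefficients in $\Nv$. The proof uses a refinement of Lusztig's multiplication positivity, in which the tensor product is taken over the Levi subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

The canonical basis $\dot\B$ of the modified quantum group $\dot\U$ was constructed by Lusztig \cite[Chapter~25]{Lu93}. For a symmetric Cartan datum $(I,\cdot)$, he conjectured that its structure constants lie in $\Nv$ \cite[Conjecture~25.4.2]{Lu93}. Fang and He recently proved this for the comultiplication \cite{FH1} and then for the multiplication \cite{FH2}.

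In finite type, the basis dual to $\dot\B$ specializes to a basis of the regular functions on a group $G$. The class functions on $G$ also have a distinguished basis, the irreducible characters, and these are nonnegative on $\dot\B$. Between the two rings lie the functions invariant under conjugation by a Levi subgroup. They are usually not spanned by a subset of the dual canonical basis. It is natural to ask whether they have a canonical basis of their own, and whether positivity extends to it. We answer both questions for every symmetric Cartan datum and every subset $J\subset I$ of finite type.

Let $\U_J$ be the subalgebra attached to $J$, and let $V(\lambda)$ be its simple module of dominant highest weight $\lambda$. The induced module $\cI_\lambda=\dot\U\otimes_{\U_J}V(\lambda)$ has a canonical basis, which is a $\U_J$-crystal. A \emph{loop} is a connected component $p$ of this crystal whose highest weight $\mu(p)$ is again $\lambda$. It determines a $\U_J$-linear projection $\pr_p:\cI_\lambda\to V(\lambda)$, and hence a \emph{spherical function}
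\[
 t_p(m)=\Tr\bigl(x\mapsto\pr_p(m\otimes x)\bigr)\qquad(m\in\dot\U).
\]
It satisfies $t_p(um)=t_p(mu)$ for $u\in\U_J$. Its values on $\dot\B$ have denominators already in type $A_2$. Let $\A$ be the ring of rational functions regular at $v=\infty$.

\begin{theorem}[{\textbf{=Theorems \ref{thm:formula} and \ref{thm:restriction}}}]\label{thm:A}
Let $J\subset I$ be of finite type.
\begin{enumerate}
\item For every loop $p$, there is a unique function
\[
 \chi^J_p=t_p+\sum_{\mu(q)<\mu(p)}a_q\,t_q,\qquad a_q\in v^{-1}\A,
\]
whose values on $\dot\B$ lie in $\Sv$.
\item For every $J'\subset J$, the function $\chi^J_p$ is a linear combination of the functions $\chi^{J'}_q$ with coefficients in $\Nv$. In particular, $\chi^J_p(\dot b)\in\Nv$ for all $\dot b\in\dot\B$.
\end{enumerate}
\end{theorem}

The sums may be infinite, but they have finitely many nonzero terms at each element of $\dot\U$. For $J=\varnothing$ we recover the dual canonical basis. When $I$ is of finite type, we recover the irreducible characters for $J=I$, and for every $J$ we obtain a $\mathbb Z$-basis of a ring of invariants whose elements are nonnegative on $G_{\geqslant0}$ (Corollary~\ref{cor:finite}).

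The proof rests on the following refinement of multiplication positivity. For $J=\varnothing$, it is the theorem of Fang and He.

\begin{theorem}[{\textbf{=Propositions \ref{prop:canonical} and \ref{prop:action}}}]\label{thm:B}
Let $V$ be a finite-dimensional $\U_J$-submodule of ${}^\omega\Lambda_\alpha\otimes\Lambda_\beta$ spanned by canonical basis elements. Then $\dot\U\otimes_{\U_J}V$ has a canonical basis, and both maps in the factorization
\[
 \dot\U\otimes V\longrightarrow\dot\U\otimes_{\U_J}V\longrightarrow{}^\omega\Lambda_\alpha\otimes\Lambda_\beta
\]
of the action have all their matrix entries in $\Nv$.
\end{theorem}

A tensor product over $\U_J$ joins the right action on one space to the left action on another, and we realize it by gluing two Dynkin diagrams along $J$. A trace joins the two actions on the same space. To reach it, we unroll it into a chain of $n$ copies of $\dot\U$ ending in $V(\lambda)$. Appending the loop $p$ sends a basis element $r$ of this chain to a basis element $rp$ of the chain of length $n+1$. We prove that, for large $n$,
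\[
 \chi^J_p(\dot b)=\sum_r\ \bigl(\text{coefficient of $rp$ in $\dot b\otimes r$}\bigr).
\]
The map $r\mapsto rp$ is not $\U_J$-linear, so the right-hand side is not obviously a trace. It is one because, in every nonzero term, the highest weights increase along the chain and must therefore stabilize. The failure of linearity produces exactly the corrections $a_q$.

For Hecke algebras of Weyl groups, positivity of this kind comes from Lusztig's parabolic character sheaves \cite{Lu04}; see \cite{He07} for the combinatorics of partial conjugation, and \cite{Ha93} for the positivity of irreducible characters in type $A$. The functions $t_p$ are analogues of Godement's spherical trace functions \cite{Go52}. In rank one, the construction is modelled on the band basis of a skein algebra \cite{Th14} and on the splitting homomorphism \cite{CL22}. Enlarged Cartan data were used to study tensor products in \cite{Li14,FH1}. We use both positivity theorems of Fang and He, and \S\ref{sec:action} adapts their method of inserting divided powers at a new vertex \cite{FH2}. To our knowledge, the bases $\chi^J_p$ and the trace formula above are new.

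Two limitations should be stated. We do not prove that a product $\chi^J_p\chi^J_q$ expands positively in the same basis, and the method does not apply when $J$ is of infinite type.

\section{Preliminaries}

\subsection{Quantum groups and canonical bases}\label{sec:facts}
We follow \cite{Lu93}. All Cartan data are symmetric and all root data are simply connected. Thus a weight $\zeta\in X$ is an arbitrary family of integers $\langle i,\zeta\rangle$, $i\in I$; we write $\varpi_i$ for the fundamental weights. The comultiplication is given by
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=1\otimes F_i+F_i\otimes K_{-i}.
\]
Let $\f$ be Lusztig's algebra with generators $\theta_i$ and canonical basis $\B$. For dominant $\alpha,\beta$, put
\[
 W(\alpha,\beta)={}^\omega\Lambda_\alpha\otimes\Lambda_\beta,\qquad z_{\alpha,\beta}=\xi_{-\alpha}\otimes\eta_\beta .
\]
This module is $\mathbb Z[I]$-graded, with $z_{\alpha,\beta}$ in degree zero. For another Cartan datum $H$, we write $\U_H$ and $W_H(\alpha,\beta)$.

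In a space with a given basis, $\co xb$ denotes the coefficient of the basis element $b$ in $x$, and $\cL$ denotes the $\A$-span of the basis. We write $\equiv$ for congruence modulo $v^{-1}\cL$. A linear map is \emph{positive} if its matrix entries lie in $\Nv$. We use the following standard facts.

\begin{enumerate}
\item[(a)] The element $b_1\diamondsuit_\zeta b_2\in\dot\B$ is $b_1^+b_2^-1_\zeta$ plus a linear combination of elements $x^+y^-1_\zeta$ with $|b_1|-|x|=|b_2|-|y|\in\mathbb N[I]\setminus\{0\}$ \cite[\S\S24.3, 25.2]{Lu93}.
\item[(b)] The nonzero vectors $(b_1\diamondsuit_{\beta-\alpha}b_2)z_{\alpha,\beta}$ are distinct and form the canonical basis of $W(\alpha,\beta)$. Such a vector vanishes exactly when $b_1\in\f\theta_i^{\langle i,\alpha\rangle+1}$ or $b_2\in\f\theta_i^{\langle i,\beta\rangle+1}$ for some $i$ \cite[14.4.11, 25.2.1]{Lu93}.
\item[(c)] Let $\rho$ be the antiautomorphism with $\rho(E_i)=vK_iF_i$, $\rho(F_i)=vK_{-i}E_i$ and $\rho(K_i)=K_i$. A symmetric bilinear form is \emph{contravariant} if $(ux,y)=(x,\rho(u)y)$. A tensor product of contravariant forms is contravariant. For the standard form on $W(\alpha,\beta)$, the canonical basis is \emph{almost orthonormal}: $(b,b')\in\delta_{b,b'}+v^{-1}\A$ \cite[19.1.2, 19.3.3, 24.3.3]{Lu93}.
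\item[(d)] Let $I\subset H$, and let the dominant weights $\tilde\alpha,\tilde\beta$ restrict to $\alpha,\beta$. The natural maps $\dot\U1_{\beta-\alpha}\to\dot\U_H1_{\tilde\beta-\tilde\alpha}$ and $W(\alpha,\beta)\to W_H(\tilde\alpha,\tilde\beta)$ are injective and preserve canonical bases, and the second preserves the forms. See \cite[Lemma~2.2]{FH2}, whose proof applies to any inclusion of Cartan data.
\end{enumerate}

\begin{theorem}[Fang--He]\label{thm:FH}
\leavevmode
\begin{enumerate}
\item Every $\dot b\in\dot\B$ acts positively on the canonical basis of $W(\alpha,\beta)$ \cite[Corollary~3.6]{FH2}.
\item The comultiplication of $\dot\U$ is positive with respect to $\dot\B$ \cite[Theorem~6.3]{FH1}.
\end{enumerate}
\end{theorem}

The matrix entries in (1) are bar-invariant. By (d), statement (1) also holds for the action of $\dot\B$ on $W_H(\tilde\alpha,\tilde\beta)$.

\subsection{Based modules}\label{sec:based}
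Fix $J\subset I$ of finite type, and let $\U_J$ be generated by $E_j,F_j,K_{\pm j}$ for $j\in J$. Its weights carry the dominance order. A \emph{based module} is a finite-dimensional based $\U_J$-module in the sense of \cite[27.1.2]{Lu93}. A \emph{based submodule} is a submodule spanned by basis elements.

The basis $\B(V)$ of a based module is a crystal. A \emph{component} $c$ of $V$ is a connected component of this crystal. Let $b_c$ be its highest element and $\mu(c)$ the weight of $b_c$. We write
\[
 c\preceq c'\quad\text{if}\quad c=c'\ \text{ or }\ \mu(c)<\mu(c').
\]
Let $V[{>}\mu]$ be the sum of the isotypic parts of highest weight greater than $\mu$, and define $V[{\geqslant}\mu]$ similarly. The following facts are in \cite[\S\S27.1--27.2]{Lu93} and \cite[Theorem~3]{Ka91}.

The submodule $V[{>}\mu]$ is spanned by the components $c$ with $\mu(c)>\mu$. The components $c'\succeq c$ span a submodule $V_{\succeq c}$, and $V_{\succeq c}/V[{>}\mu(c)]\cong V(\mu(c))$ as based modules. Let $w_c$ be the $\mu(c)$-isotypic part of $b_c$. It is a highest weight vector, and
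\[
 b_c-w_c\in V[{>}\mu(c)],\qquad b_c\equiv w_c .
\]
The embeddings $\iota_c:V(\mu(c))\to V$, $\eta_{\mu(c)}\mapsto w_c$, give an isomorphism $\bigoplus_cV(\mu(c))\cong V$ which identifies the lattices and the crystals. Let $\pr_c$ denote the corresponding projections. These notions extend to unions of based modules.

\section{Trace functions}

\subsection{Induced modules}
Let $K=I\setminus J$. The \emph{$K$-degree} of a homogeneous element of $\f$ is the sum of the coordinates of its degree over $K$. For $d\in\mathbb N$ and a coset $\Omega\in X/\mathbb Z[J]$, let $M=M_{\Omega,d}$ be the span of the $x^+y^-1_\zeta$ with $\zeta\in\Omega$ and $x,y$ of $K$-degree at most $d$. It is a $\U_J$-bimodule, and it is spanned by $\dot\B\cap M$ by \S\ref{sec:facts}(a). We have $\dot\U=\bigoplus_\Omega\bigcup_dM_{\Omega,d}$. Put
\[
 \cF V=M\otimes_{\U_J}V .
\]
This functor is exact on finite-dimensional weight modules, since they are semisimple. As $J$ is of finite type, an element of $\Omega$ is determined by its restriction to $J$.

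\begin{lemma}\label{lem:induced}
The nonzero vectors $\dot b\otimes\eta_\lambda$, $\dot b\in\dot\B\cap M$, are distinct and form a basis which makes $\cF V(\lambda)$ a based module.
\end{lemma}

\begin{proof}
We may assume that some $\zeta\in\Omega$ restricts to $\lambda$; otherwise the module is zero. Take $\alpha=N\sum_{k\in K}\varpi_k$ and $\beta=\alpha+\zeta$, with all their $K$-coordinates at least $d$. Then $\U_Jz_{\alpha,\beta}\cong V(\lambda)$, so $m\otimes\eta_\lambda\mapsto mz_{\alpha,\beta}$ defines a map $\cF V(\lambda)\to W(\alpha,\beta)$.

By \S\ref{sec:facts}(b), the image has a basis consisting of canonical basis elements. They are indexed by the pairs $b_1,b_2$ of $K$-degree at most $d$ such that $b_1\notin\f\theta_j$ and $b_2\notin\f\theta_j^{\langle j,\lambda\rangle+1}$ for all $j\in J$. There are finitely many such pairs, because $\U_J$ acts locally finitely on $\Lambda_\alpha$ and $\Lambda_\beta$. The corresponding vectors $b_1^+b_2^-1_\zeta\otimes\eta_\lambda$ span $\cF V(\lambda)$. This follows by induction on the degree, since $b_1^+$ and $b_2^-$ commute up to lower terms. Hence the map is injective, and the lemma follows.
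\end{proof}

Consequently $\cI_\lambda=\dot\U\otimes_{\U_J}V(\lambda)$ is a union of based modules.

\subsection{Spherical functions}
Loops and the functions $t_p$ were defined in the introduction. For a loop $p$, write $b_p=\dot b_p\otimes\eta_{\mu(p)}$ with $\dot b_p\in\dot\B$. The right $J$-weight of $\dot b_p$ is $\mu(p)$. Hence
\begin{equation}\label{eq:triangular}
 t_q(\dot b_p)=\delta_{p,q}\qquad\text{unless }\mu(p)<\mu(q).
\end{equation}

Let $R$ be a $\U_J$-sub-bimodule of $\dot\U$ spanned by a subset of $\dot\B$. The image of $R\otimes V(\lambda)$ in $\cI_\lambda$ is spanned by components. Therefore
\begin{equation}\label{eq:vanishing}
 t_q|_R=0\qquad\text{if }\dot b_q\notin R .
\end{equation}
A \emph{$J$-trace} is a sum $\sum_qa_qt_q$, with $a_q\in\mathbb Q(v)$, in which $\mu(q)$ takes finitely many values. By \eqref{eq:vanishing}, the sum is finite on each $M_{\Omega,d}$.

\begin{lemma}\label{lem:unique}
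Let $f=\sum a_qt_q$ be a $J$-trace with $f(\dot\B\cap R)\subset\Sv$. If $a_q\in v^{-1}\A$ whenever $\dot b_q\in R$, then these coefficients vanish and $f|_R=0$.
\end{lemma}

\begin{proof}
Otherwise choose $q$ with $\dot b_q\in R$, $a_q\ne0$ and $\mu(q)$ maximal. By \eqref{eq:triangular} and \eqref{eq:vanishing}, we have $a_q=f(\dot b_q)\in\Sv\cap v^{-1}\A=0$.
\end{proof}

\section{Canonicity and positivity for induced modules}

We fix $M=M_{\Omega,d}$ throughout this section.

\subsection{A limit of bilinear forms}
All limits are taken in $\mathbb Q((v^{-1}))$ as $N\to\infty$. Let $P_N$ and $Q_N$ be weight $\U$-modules with contravariant forms. Suppose that they contain fixed spaces $P$ and $Q$, spanned by weight vectors, with the following properties.
\begin{enumerate}
\item[(i)] $P$ is stable under $\U^-$ and $\U_J$, and $Q$ is stable under $\U^+$ and $\U_J$. These actions do not depend on $N$.
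\item[(ii)] For some $l\geqslant1$ and all $k\in K$, the operators $v^{lN}K_k|_P$ and $v^{-lN}K_k|_Q$ do not depend on $N$.
\item[(iii)] The restrictions of the forms to $P$ and $Q$ converge.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Let $m,m'\in M$. Let $w,w'\in P\otimes Q$ be $\U_J$-highest weight vectors whose weights lie in $\Omega$ and restrict to $\mu,\mu'$. Then
\[
 \lim\,(mw,m'w')=\delta_{\mu,\mu'}\,g_\mu(m,m')\lim\,(w,w'),
\]
where $g_\mu(m,m')$ depends only on $\mu,m,m'$. If $\dot b\otimes\eta_\mu$ and $\dot b'\otimes\eta_\mu$ are basis elements of $\cF V(\mu)$, then $g_\mu(\dot b,\dot b')\in\delta_{\dot b,\dot b'}+v^{-1}\mathbb Q[[v^{-1}]]$.
\end{lemma}

\begin{proof}
We use the comultiplication $r$ of $\f$, the maps $r_i$ and ${}_ir$, and the bilinear form of \cite[\S1.2]{Lu93}. Let $\f_J$ be generated by the $\theta_j$, $j\in J$, and let $\n=\bigcap_{j\in J}\ker r_j$. This is the orthogonal complement of $\sum_{j\in J}\f\theta_j$. The form is anisotropic, so $\f=\n\f_J$ by induction on the degree. By adjunction, $\n$ is stable under every ${}_ir$. Likewise, for $y\in\n$, the component of $r(y)$ in $\f\otimes\f_J$ is $y\otimes1$.

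\smallskip\noindent
\emph{Step 1. The second factor.}
For homogeneous $y'\in\f$ and $s'\in Q$, \cite[3.1.6]{Lu93} gives
\[
 \rho(F_i)\,y'^-s'=(\theta_i,\theta_i)\bigl({}_ir(y')^-s'-K_{-i}\,r_i(y')^-K_{-i}s'\bigr)+v^{i\cdot|y'|}\,y'^-\rho(F_i)s'.
\]
For $i\in K$, the second and third terms carry the factors $v^{-2lN}$ and $v^{-lN}$. For $i\in J$ and $y'\in\n$, the second term is zero. Moreover, $(s,y'^-s')=(\rho(y'^-)s,s')$ converges for $s\in Q$, and its limit is zero if $y'$ has positive $K$-degree.

By induction on the degree of $y$, it follows that $(y^-s,y'^-s')$ converges for all $y,y'\in\f$. The same induction shows that, for $y'\in\n$,
\[
 \lim\,(y^-s,y'^-s')=\sum(y_1,y')\lim\,(y_2^-s,s'),
\]
where $\sum y_1\otimes y_2$ is the component of $r(y)$ in $\f\otimes\f_J$. If also $y\in\n$, the right-hand side is $(y,y')\lim(s,s')$.

\smallskip\noindent
\emph{Step 2. The tensor product.}
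By \cite[1.2.11, 3.1.5]{Lu93}, $\Delta(y^-)$ is a linear combination of the elements $y_2^-\otimes K_{-|y_2|}y_1^-$, where $r(y)=\sum y_1\otimes y_2$. For $y\in\n$, every term other than $1\otimes y^-$ has $y_2$ of positive $K$-degree. On $P\otimes Q$ such a term carries a positive power of $v^{-lN}$. Thus Step 1 gives
\[
 \lim\,(y^-x,y'^-x')=(y,y')\lim\,(x,x')\qquad(y,y'\in\n,\ x,x'\in P\otimes Q).
\]
Apply this to $x=a^-w$ and $x'=a'^-w'$ with $a,a'\in\f_J$. Contravariance for $\U_J$ gives
\[
 \lim\,((ya)^-w,(y'a')^-w')=\delta_{\mu,\mu'}\,(y,y')(a^-\eta_\mu,a'^-\eta_\mu)\lim\,(w,w').
\]
The algebra $\U$ is spanned by the elements $\rho(y^-)y'^-K_\nu$ with $y,y'\in\f=\n\f_J$. This proves the first assertion.

For the second, take the modules $W(\alpha,\beta)$ from the proof of Lemma~\ref{lem:induced}, with $P=\mathbb Q(v)\xi_{-\alpha}$, $Q=\U_J\eta_\beta$ and $w=w'=z_{\alpha,\beta}$, and use \S\ref{sec:facts}(c).
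\end{proof}

\subsection{Canonicity}
Let $V$ be a based module. For a component $c$ of $V$ and a basis element $b=\dot b\otimes\eta_{\mu(c)}$ of $\cF V(\mu(c))$, put
\[
 x_{b,c}=\dot b\otimes b_c,\qquad s_{b,c}=\dot b\otimes w_c=\cF(\iota_c)(b).
\]
The $s_{b,c}$ form a basis of $\cF V$. So do the $x_{b,c}$, since $x_{b,c}-s_{b,c}\in\cF(V[{>}\mu(c)])$. We look for elements $b\circ c$ such that
\begin{equation}\label{eq:circ}
 b\circ c\in x_{b,c}+\sum_{b',\ \mu(c')>\mu(c)}\Sv\,x_{b',c'},
 \qquad
 b\circ c\in s_{b,c}+\sum_{b',c'}v^{-1}\A\,s_{b',c'} .
\end{equation}
There is at most one such element. Indeed, in the difference of two of them, a nonzero coefficient of $x_{b',c'}$ with $\mu(c')$ minimal would lie in $\Sv\cap v^{-1}\A$.

\begin{lemma}\label{lem:criterion}
Let $\jmath:\cF V\to W=W_H(\alpha,\beta)$ be a linear map. Assume that the $\jmath(s_{b,c})$ are almost orthonormal, and that the $\jmath(x_{b,c})$ have bar-invariant coordinates in $\Nv$. Then the elements $b\circ c$ exist, and $\jmath$ maps them to distinct canonical basis elements of $W$.
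\end{lemma}

\begin{proof}
Almost orthonormality shows that $\jmath$ is injective, so we omit it from the notation. It also shows that $s_{b,c}\in\cL$. We use descending induction on $\mu=\mu(c)$. By the induction hypothesis, $\cF(V[{>}\mu])$ is spanned by a set $S$ of canonical basis elements $b'\circ c'\equiv s_{b',c'}$.

Let $y$ be obtained from $x_{b,c}$ by deleting its coordinates in $S$. Deleting the same coordinates from $s_{b,c}$ also gives $y$. The coordinate of $s_{b,c}$ at $b'\circ c'\in S$ is congruent to $(s_{b,c},s_{b',c'})$, so it lies in $v^{-1}\A$. Hence $y$ satisfies \eqref{eq:circ}. The coordinates of $y$ are bar-invariant and lie in $\Nv\cap\A$, so they lie in $\mathbb N$. The sum of their squares is $1$, because $y\equiv s_{b,c}$. Thus $y$ is a canonical basis element.
\end{proof}

Call a based module \emph{realizable} if it is isomorphic to a finite direct sum of finite-dimensional based $\U_J$-submodules of modules $W_H(\alpha,\beta)$ with $H\supset J$. For example, $V(\lambda)=W_J(0,\lambda)$ is realizable. So is every based submodule of a realizable module.

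\begin{proposition}\label{prop:canonical}
Let $V$ be realizable. Then the elements $b\circ c$ exist, and they form a basis which makes $\cF V$ a realizable based module. The map $M\otimes V\to\cF V$ is positive.
\end{proposition}

\begin{proof}
We may assume that $V\subset W_H(\alpha,\beta)$ and that $V$ is homogeneous for the grading by $\mathbb Z[H\setminus J]$. Its weights then lie in one coset of the root lattice of $J$. We may assume that this coset is the restriction of $\Omega$; otherwise $\cF V=0$.

Glue $I$ to $H$ along $J$. This gives the Cartan datum $\tilde H=H\sqcup K$, with $k\cdot h=0$ for $k\in K$ and $h\in H\setminus J$. Extend $\alpha$ by $\langle k,\tilde\alpha\rangle=N$. Extend $\beta$ so that the weights of $V\subset W_{\tilde H}(\tilde\alpha,\tilde\beta)$, restricted to $I$, lie in $\Omega$. This fixes $\langle k,\tilde\beta\rangle-N$, and $\tilde\beta$ is dominant for large $N$. Define
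\[
 \jmath:\cF V\to W_{\tilde H}(\tilde\alpha,\tilde\beta),\qquad m\otimes x\mapsto mx .
\]
Lemma~\ref{lem:limit} applies, with $P$ and $Q$ the two factors of $W_H(\alpha,\beta)$. The $w_c$ are almost orthonormal. Hence so are the finitely many vectors $\jmath(s_{b,c})$, for large $N$. All the assertions now follow from Lemma~\ref{lem:criterion} and Theorem~\ref{thm:FH}(1).
\end{proof}

By uniqueness, these bases are compatible as $d$ grows. Their union over $\Omega$ and $d$ is the canonical basis of $\dot\U\otimes_{\U_J}V$ in Theorem~\ref{thm:B}.

\subsection{Positivity of the action}\label{sec:action}

\begin{proposition}\label{prop:action}
Let $H\supset I$, and let $V,Z$ be finite-dimensional based $\U_J$-submodules of $W=W_H(\alpha,\beta)$ with $MV\subset Z$. Let $\kappa:\cF V\to Z$ be the map $m\otimes x\mapsto mx$. Then $\cF^n(\kappa)$ is positive for every $n\geqslant0$.
\end{proposition}

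Such a $Z$ always exists: one bounds the $(H\setminus J)$-degree in both factors of $W$.

\begin{proof}
We may again assume that $V$ is homogeneous for $\mathbb Z[H\setminus J]$. We may also assume that its weights, restricted to $I$, lie in $\Omega$; otherwise $\kappa=0$.

\smallskip\noindent
\emph{Step 1. A second realization of $\cF V$.}
Let $\tilde H=H\sqcup\{0\}$, where $0\cdot k=-N$ for $k\in K$ and $0\cdot h=0$ for all other $h\in H$. Extend $\alpha,\beta$ to weights $\tilde\alpha,\tilde\beta$ with $0$-coordinates at least $N$, in such a way that $K_0$ acts as the identity on $V\subset\tilde W=W_{\tilde H}(\tilde\alpha,\tilde\beta)$. Fix $L\geqslant1$ and put $D=E_0^{(L)}F_0^{(L)}$. This element has degree zero and commutes with $\U_J$. We may therefore define
\[
 \jmath:\cF V\to\tilde W,\qquad m\otimes x\mapsto mDx .
\]
If $\langle0,\zeta\rangle=0$, then $D1_\zeta$ is a canonical basis element \cite[25.3.2]{Lu93}. So the $\jmath(x_{b,c})$ have bar-invariant coordinates in $\Nv$.

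Let $x_1\otimes x_2\in W$, where $x_1$ and $x_2$ have $0$-weights $-a$ and $a$. Then $a\geqslant N$ and $F_0x_1=0=E_0x_2$. As in \cite[Lemma~3.3]{FH2}, the comultiplication of divided powers gives
\[
 D(x_1\otimes x_2)=\sum_{t=0}^Lv^{t(L-t-a)}\begin{bmatrix}a-L+t\\t\end{bmatrix}E_0^{(L-t)}x_1\otimes F_0^{(L-t)}x_2 .
\]
The $t$-th coefficient tends to $v^{-t^2}\gamma_t$, where $\gamma_t=\prod_{i=1}^t(1-v^{-2i})^{-1}$. Terms with different $t$ generate orthogonal $\U$-submodules.

For $l=L-t\geqslant1$, Lemma~\ref{lem:limit} applies to $P=E_0^{(l)}\,{}^\omega\Lambda_\alpha$ and $Q=F_0^{(l)}\Lambda_\beta$. The forms on these spaces tend to $\gamma_l$ times the forms on ${}^\omega\Lambda_\alpha$ and $\Lambda_\beta$. Hence, for highest weight vectors $w,w'\in V$ of weights $\mu,\mu'$,
\[
 \lim\,(mDw,m'Dw')=\delta_{\mu,\mu'}\,g_\mu(m,m')(w,w')\sum_{t=0}^{L-1}v^{-2t^2}\gamma_t^2\gamma_{L-t}^2+v^{-2L^2}\gamma_L^2\,(mw,m'w').
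\]
The last pairing is computed in $W$ and does not depend on $L$. Choose $L$ large, and then $N\geqslant L$ large. The $\jmath(s_{b,c})$ are then almost orthonormal. By Lemma~\ref{lem:criterion}, $\jmath$ identifies $\cF V$ with a based submodule of $\tilde W$.

\smallskip\noindent
\emph{Step 2. Removing $D$.}
This step follows \cite[Lemma~2.4 and Theorem~2.5]{FH2}. Put
\[
 W'=W_{\tilde H}(\tilde\alpha-L\varpi_0,\tilde\beta-L\varpi_0),\qquad W''=W_{\tilde H}(L\varpi_0,L\varpi_0),
\]
with generators $z'$ and $z''$. By the presentation of $\tilde W$ in \cite[\S23.3]{Lu93}, there is a homomorphism $\delta:\tilde W\to W'\otimes W''$ sending the generator to $z'\otimes z''$. It is positive by Theorem~\ref{thm:FH}(2).

Let $h$ be the coordinate function on $W''$ of the basis element $Dz''$. For $y\in\dot\U_{\tilde H}$, we have $h(yz'')=\co y{D1_0}$. The algebra $\U_H$ acts on $z''$ by the counit $\epsilon$, so $\co{yu}{D1_0}=\epsilon(u)\co y{D1_0}$ for $u\in\U_H$. The antiautomorphism fixing all $E_i$ and $F_i$ preserves the canonical basis \cite[Theorem~4.3.2]{Ka94} and fixes $D1_0$. Hence also $h(uy z'')=\epsilon(u)h(yz'')$. It follows that
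\[
 \Phi=(\mathrm{id}\otimes h)\,\delta:\tilde W\to W'
\]
is positive, $\U_H$-linear and of degree zero.

For $x\in V$, we have $\delta(x)=x\otimes z''$. The second factors in $\Delta(D)(x\otimes z'')$ are multiples of the vectors $E_0^{(a)}F_0^{(a')}z''$. Those of degree zero are distinct canonical basis elements. So only $a=a'=L$ contributes, and $\Phi(Dx)=K_0^Lx=x$. Therefore $\Phi\jmath=\kappa$, and $\kappa$ is positive.

\smallskip\noindent
\emph{Step 3. Applying $\cF$.}
The map $\Phi$ is defined for any Cartan datum with a distinguished vertex $0$. It is compatible with enlarging the datum, and it commutes with the generators at all other vertices. Suppose that a map $f$ of based modules is a restriction of such a $\Phi$. Split $f$ into homogeneous pieces. On each piece, apply the construction of Proposition~\ref{prop:canonical} to the source and the target, with the same weights at the new vertices. The identity $\Phi(my)=m\Phi(y)$ shows that $\cF(f)$ is a direct sum of restrictions of maps $\Phi$. The proposition follows by induction on $n$.
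\end{proof}

\subsection{Words}\label{sec:words}
Let $V$ be realizable. By \eqref{eq:circ}, the crystal of $\cF V$ is the disjoint union of the crystals of the modules $\cF V(\mu(c))$. A component of $\cF V$ is thus a pair $qc$, where $q$ is a component of $\cF V(\mu(c))$. More generally, a component of $\cF^jV$ is a word $q_1\cdots q_jc$. A basis element is such a word together with an element of $\B(V(\mu(q_1)))$. We can therefore write each basis element of $\cF^jV$ uniquely as $rc$, where $c$ is a component of $V$ and $r\in\B(\cF^jV(\mu(c)))$.

Let $V'\subset V$ be a based submodule. By the uniqueness in \eqref{eq:circ}, $\cF^jV'$ is the based submodule of $\cF^jV$ spanned by the $rc$ with $c\subset V'$. Suppose that $V/V'$ is realizable. For the same reason, the map $\cF^jV\to\cF^j(V/V')$ sends each remaining $rc$ to the basis element with the same name.

\begin{lemma}\label{lem:junction}
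Let $V,Z$ be realizable, and let $rc\in\B(\cF^jV)$.
\begin{enumerate}
\item Let $u\in\U_J$ and $m\in M$. If $r'c'$ occurs in $u(rc)$ or in $m\otimes rc$, then $c\preceq c'$. Moreover,
\[
 \co{u(rc)}{r'c}=\co{ur}{r'},\qquad\co{m\otimes rc}{r'c}=\co{m\otimes r}{r'}.
\]
\item Let $f:V\to Z$ be $\U_J$-linear. If $r'c'$ occurs in $\cF^j(f)(rc)$, then $\mu(c)\leqslant\mu(c')$. If $\mu(c)=\mu(c')$, its coefficient is $\delta_{r,r'}\co{f(b_c)}{b_{c'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the preceding remarks to $V_{\succeq c}$ and its quotient $V(\mu(c))$. For (2), let $\mu=\mu(c)$. The map $f$ induces a map $V[{\geqslant}\mu]/V[{>}\mu]\to Z[{\geqslant}\mu]/Z[{>}\mu]$. Both sides are based direct sums of copies of $V(\mu)$, and the induced map is the scalar matrix $(\co{f(b_c)}{b_{c'}})$. Now apply $\cF^j$.
\end{proof}

\section{Positivity of trace functions}

\subsection{The trace formula}\label{sec:formula}
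Fix a loop $p$ with $\mu(p)=\lambda$, and choose $M=M_{\Omega,d}$ containing $\dot b_p$. Put $V_j=\cF^jV(\lambda)$. Then $p$ is a component of $V_1$, and $r\mapsto rp$ is an injection $\B(V_j)\to\B(V_{j+1})$. Its image consists of the elements whose word ends in $p$.

For $r\in\B(V_j)$ and $0\leqslant i\leqslant j$, let $r^{(i)}$ be the component of $V_{j-i}$ obtained by deleting the first $i$ letters from the word of $r$. Fix an integer $n$ which is at least the number of dominant weights $\mu\leqslant\lambda$.

\begin{lemma}\label{lem:stabilize}
Let $r\in\B(V_n)$ and $s\in\B(V_{n+1})$. If
\begin{equation}\label{eq:chain}
 r^{(i)}\preceq s^{(i+1)}\preceq r^{(i+1)}p\qquad(0\leqslant i<n),
\end{equation}
then the word of $s$ ends in $p$.
\end{lemma}

\begin{proof}
We have $\mu(r^{(0)})\leqslant\dots\leqslant\mu(r^{(n)})=\lambda$. By the choice of $n$, two consecutive weights are equal. For the corresponding $i$, both relations in \eqref{eq:chain} are equalities.
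\end{proof}

\begin{theorem}\label{thm:formula}
There is a unique $J$-trace $\chi^J_p=t_p+\sum_{\mu(q)<\lambda}a_qt_q$, with $a_q\in v^{-1}\A$, whose values on $\dot\B$ lie in $\Sv$. For $m\in M$, it is given by
\begin{equation}\label{eq:formula}
 \chi^J_p(m)=\sum_{r\in\B(V_n)}\co{m\otimes r}{rp}.
\end{equation}
In particular, $\chi^J_p(\dot\B)\subset\Nv$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}. Let $T(m)$ denote the right-hand side of \eqref{eq:formula}. By Proposition~\ref{prop:canonical} and its proof, the values of $T$ on $\dot\B\cap M$ are bar-invariant and lie in $\Nv$.

\smallskip\noindent
\emph{Step 1. Invariance.}
For $u\in\U_J$, we have
\[
 T(um)=\sum_{r\in\B(V_n)}\ \sum_{s\in\B(V_{n+1})}\co{m\otimes r}s\,\co{us}{rp}.
\]
By Lemma~\ref{lem:junction}(1), every nonzero term satisfies \eqref{eq:chain}. Thus $s=r'p$ for some $r'\in\B(V_n)$, and $\co{us}{rp}=\co{ur'}r$. Hence
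\[
 T(um)=\sum_{r'}\co{m\otimes ur'}{r'p}=T(mu).
\]

\smallskip\noindent
\emph{Step 2. Expansion in spherical functions.}
Let $\pi:V_{n+1}\to V_n$ send $rp$ to $r$ and the other basis elements to zero. Then $T(m)=\Tr(x\mapsto\pi(m\otimes x))$. Choose elements $e^\mu_{ab}\in\U_J$ which act as matrix units on the sum of the distinct simple modules $V(\mu)$ occurring in $V_n\oplus V_{n+1}$. Here we use bases of weight vectors, and the index $1$ stands for $\eta_\mu$. By Step 1,
\[
 T(m)=\sum_{\mu,a}T(m\,e^\mu_{a1}e^\mu_{1a})=\sum_{\mu,a}T(e^\mu_{1a}\,m\,e^\mu_{a1})=\Tr\bigl(x\mapsto\hat\pi(m\otimes x)\bigr),
\]
where $\hat\pi=\sum_{\mu,a}e^\mu_{a1}\pi e^\mu_{1a}$. The map $\hat\pi$ commutes with the matrix units, so it is $\U_J$-linear.

Compute this trace in the decomposition $V_n=\bigoplus_c\iota_cV(\mu(c))$. Each map $\pr_c\hat\pi\,\cF(\iota_c)$ is a linear combination of the $\pr_q$, where $q$ is a loop of weight $\mu(c)$. We obtain $T=\sum_qa_qt_q|_M$, where $\dot b_q\in M$ and
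\[
 a_q\,\eta_{\mu(q)}=\sum_{\mu(c)=\mu(q)}\pr_c\,\pi\,\cF(\iota_c)(w_q).
\]
By \eqref{eq:circ}, $\cF(\iota_c)(w_q)\equiv b_{qc}$. The maps $\pi$ and $\pr_c$ preserve the lattices. So the summand for $c$ is congruent to $\eta_{\mu(q)}$ if $qc=cp$, and to zero otherwise. The equality of words $qc=cp$ holds exactly when $q=p$ and $c=p\cdots p$. Therefore $a_q\in\delta_{p,q}+v^{-1}\A$.

\smallskip\noindent
\emph{Step 3. Conclusion.}
Suppose that $\mu(q)$ is maximal among the loops with $a_q\ne0$. Then $a_q=T(\dot b_q)\in\Sv$ by \eqref{eq:triangular}, so $q=p$ and $a_p=1$. Thus $T$ has the required form on $M$. By Lemma~\ref{lem:unique}, the coefficients $a_q$ do not change when $d$ grows. Setting $a_q=0$ for the loops belonging to other cosets, we obtain $\chi^J_p$.
\end{proof}

By Lemma~\ref{lem:unique}, the function $\chi^J_p$ satisfies the analogue of \eqref{eq:vanishing}. It also satisfies the analogue of \eqref{eq:triangular}. Hence every $J$-trace is uniquely a sum $\sum_pa_p\chi^J_p$ in which $\mu(p)$ takes finitely many values.

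\subsection{Passing to a smaller subset}

\begin{theorem}\label{thm:restriction}
Let $J'\subset J$. Then $\chi^J_p=\sum_qS_q\,\chi^{J'}_q$ with $S_q\in\Nv$.
\end{theorem}

\begin{proof}
We keep the notation of \S\ref{sec:formula}. Let $M'\subset M$ be the bimodule defined by $J'$, the integer $d$ and a coset $\Omega'\subset\Omega$ of $\mathbb Z[J']$. Put $\cG=M'\otimes_{\U_{J'}}(-)$. The nonzero restrictions $\chi^{J'}_q|_{M'}$ are linearly independent. It therefore suffices to find the expansion on each $M'$.

The realizable $\U_J$-modules $V_n$ and $V_{n+1}$ are also realizable for $J'$. Let $\kappa:\cG V_n\to V_{n+1}$ be the map $m\otimes x\mapsto m\otimes x$, and put
\[
 Z_k=\cG^kV_n,\qquad\kappa_k=\cG^k(\kappa):Z_{k+1}\to\cG^kV_{n+1}.
\]
In the realization of $V_{n+1}$ from Proposition~\ref{prop:canonical}, $\kappa$ is a direct sum of action maps. Hence $\kappa_k$ is positive, by Proposition~\ref{prop:action} for $J'$. Since $V_n$ is a based subquotient of $V_{n+1}$, \S\ref{sec:words} gives an injection $\B(Z_k)\to\B(\cG^kV_{n+1})$, which we still write as $r\mapsto rp$. For $m\in M'$, define
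\[
 T_k(m)=\sum_{r\in\B(Z_k)}\co{\kappa_k(m\otimes r)}{rp}.
\]
By \eqref{eq:formula}, $T_0=\chi^J_p|_{M'}$.

\smallskip\noindent
\emph{Step 1. $T_k$ does not depend on $k$.}
We have $\kappa_{k+1}(m\otimes r)=m\otimes\kappa_k(r)$. Thus
\[
 T_{k+1}(m)=\sum_{r\in\B(Z_{k+1})}\ \sum_{s\in\B(\cG^kV_{n+1})}\co{\kappa_k(r)}s\,\co{m\otimes s}{rp}.
\]
The word of $r$ ends in a $J'$-component of $V_n$, which lies in a unique $J$-component. So $r^{(i)}$ is defined, and similarly $s^{(i)}$. For every based $\U_J$-submodule $Y\subset V_{n-i}$, we have
\[
 \kappa_k(\cG^{k+1}\cF^iY)\subset\cG^k\cF^{i+1}Y,\qquad m\otimes\cG^k\cF^{i+1}Y\subset\cG^{k+1}\cF^{i+1}Y .
\]
Taking $Y$ of the form $(V_{n-i})_{\succeq c}$, we see that every nonzero term satisfies \eqref{eq:chain}. By Lemma~\ref{lem:stabilize}, $s=r'p$ for some $r'\in\B(Z_k)$. Then $\co{m\otimes s}{rp}=\co{m\otimes r'}r$, and summing over $r$ gives $T_{k+1}(m)=T_k(m)$.

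\smallskip\noindent
\emph{Step 2. Factorization.}
From now on, all components and highest weights refer to $J'$. Let $e$ be the number of dominant weights which are at most some highest weight of $V_n$, and take $k=2e+1$. Then
\[
 T_k(m)=\sum_{r\in\B(Z_k)}\ \sum_{s\in\B(Z_{k+1})}\co{m\otimes r}s\,\co{\kappa_k(s)}{rp}.
\]
Consider a nonzero term. Let $r^{[j]}$ and $s^{[j]}$ be the components obtained by deleting the first $j$ letters. Since $\kappa_k=\cG^j(\kappa_{k-j})$, Lemma~\ref{lem:junction} gives
\[
 r^{[j-1]}\preceq s^{[j]},\qquad\mu(s^{[j]})\leqslant\mu(r^{[j]})\qquad(1\leqslant j\leqslant k).
\]
Call $j$ \emph{flat} if $\mu(r^{[j-1]})=\mu(r^{[j]})$. The weights $\mu(r^{[j]})$ increase weakly, so fewer than $e$ indices are not flat. If $j$ is flat, then $s^{[j]}=r^{[j-1]}$. By Lemma~\ref{lem:junction}(2), $r$ and $s$ then also agree up to and including their $j$-th letters.

Suppose that $j\leqslant i\leqslant j'$, with $j$ and $j'$ flat. Flatness of $j$ gives $s^{[i]}=r^{[i-1]}$, and flatness of $j'$ gives $\mu(s^{[i]})=\mu(r^{[i]})$. So $i$ is flat. The flat indices therefore form an interval with more than $e$ elements, and this interval contains $e+1$.

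It follows that every nonzero term has the form
\[
 r=r'qc,\qquad s=r'qqc,
\]
where $q$ is a loop, $r'\in\B(\cG^eV(\mu(q)))$, and $c$ is a component of $Z_e$ with $\mu(c)=\mu(q)$. Lemma~\ref{lem:junction} evaluates both factors of such a term, and we obtain
\[
 T_k(m)=\sum_q\Bigl(\sum_c\co{\kappa_e(b_{qc})}{b_cp}\Bigr)\Bigl(\sum_{r'}\co{m\otimes r'}{r'q}\Bigr).
\]
The second factor is $\chi^{J'}_q(m)$ by \eqref{eq:formula}. The first lies in $\Nv$, because $\kappa_e$ is positive.
\end{proof}

\subsection{Invariant functions on a group}
Assume that $I$ is of finite type. Let $G$ be the corresponding simply connected complex group, and let $G_J$ be the semisimple subgroup attached to $J$. At $v=1$, the dual canonical basis is a basis of $\mathbb Z[G]$ \cite{Lu09}.

\begin{corollary}\label{cor:finite}
At $v=1$, the functions $\chi^J_p$ form a $\mathbb Z$-basis of the ring of elements of $\mathbb Z[G]$ invariant under conjugation by $G_J$. They are nonnegative on the totally nonnegative monoid $G_{\geqslant0}$.
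\end{corollary}

\begin{proof}
Let $\Pi$ be a finite set of dominant weights of $G$ which is closed under going down in the dominance order. The kernel $R$ of the surjection $\dot\U\to\bigoplus_{\nu\in\Pi}\operatorname{End}\Lambda_\nu$ is spanned by a subset of $\dot\B$ \cite[Chapter~29]{Lu93}. A $\U_J$-invariant linear function on $\dot\U/R$ has the form $m\mapsto\sum_\nu\Tr(a_\nu m)$ with $a_\nu\in\operatorname{End}_{\U_J}\Lambda_\nu$, so it is a $J$-trace. By the remarks following Theorem~\ref{thm:formula}, the $\chi^J_p$ with $\dot b_p\notin R$ form a basis of these functions. Their number is $\sum_\nu\dim\operatorname{End}_{\U_J}\Lambda_\nu$, which is also the dimension of the corresponding space at $v=1$. The matrix $(\chi^J_q(\dot b_p))$ is unitriangular, so they specialize to a $\mathbb Z$-basis. Now let $\Pi$ grow.

An element of $G_{\geqslant0}$ is a product of positive torus elements and of exponentials of nonnegative multiples of Chevalley generators. By multiplication positivity, it acts on $\bigoplus_{\nu\in\Pi}\Lambda_\nu$ as a nonnegative combination of elements of $\dot\B$. This gives the last assertion.
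\end{proof}

\section{Examples}

\subsection{The extreme cases}
If $J=\varnothing$, the loops are the elements of $\dot\B$, and the $\chi^\varnothing_p$ form the dual canonical basis. If $J=I$ is of finite type, then $\cI_\lambda=V(\lambda)$. There is one loop for each $\lambda$, and $\chi^I_p=t_p$ is the character of $V(\lambda)$.

\subsection{An example in type $A_2$}
Let $I=\{1,2\}$ and $J=\{1\}$, with simple roots $\alpha_1,\alpha_2$. The adjoint module restricts to $V(2)\oplus V(1)^{\oplus2}\oplus V(0)$. Let $e_i$ be its canonical basis vector of weight $\alpha_i$, and let $h_i=F_ie_i$. Then $E_ih_i=[2]e_i$ and $E_ih_j=e_i$ for $i\ne j$, where $[2]=v+v^{-1}$.

Consider the loops $p,q,q'$ with
\[
 \dot b_p=1_{\alpha_1},\qquad\dot b_q=F_2E_21_0,\qquad\dot b_{q'}=1_0 .
\]
Their weights are $2,0,0$. The function $t_p$ is the trace of the compression of the adjoint action to $V(2)$. We have $F_2E_2h_1=h_2$, and the projection to $V(2)$ sends $h_2$ to $h_1/[2]$. Thus $t_p(\dot b_q)=1/[2]$, while $t_p(\dot b_{q'})=1$. The canonical functions are
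\[
 \chi^J_p=t_p-\frac1{[2]}\,t_q,\qquad\chi^J_q=t_q,\qquad\chi^J_{q'}=t_{q'} .
\]
Let $p_+$ and $p_-$ be the loops of weight $1$ given by $1_{\alpha_1+\alpha_2}$ and $1_{-\alpha_2}$. The character of the adjoint module is
\[
 \chi^J_p+\chi^J_{p_+}+\chi^J_{p_-}+[2]\,\chi^J_q+\chi^J_{q'},
\]
in accordance with Theorem~\ref{thm:restriction}.

\end{document}
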